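\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{bm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\keff}{\kappa_{\rm eff}}
\newcommand{\kcrit}{\kappa_{\rm crit}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Resonance locking: the complete anharmonic coupling of $g$-modes in merging neutron star binaries, and bounds on its size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tide in a merging neutron star~(NS) binary sweeps through the eigenfrequencies of the stars' gravity~($g$-) modes.
Kwon, Yu, and Venumadhav~(KYV) argued that the lowest-order $g$-mode is anharmonic enough to stay locked to the orbit until merger, which would shift the gravitational wave~(GW) phase by about $3\,{\rm rad}$.
Their anharmonic coefficient, $\keff\approx-2\times10^7$, is what remains of a four-mode coupling after a finite set of high-frequency modes has partly canceled it.
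In this paper, we show that a relabeling symmetry makes the cancellation exact at leading order in the stratification, and that truncating the set leaves a spurious remainder whose sign favors locking.
We then derive the coefficient that survives, for an arbitrary stratification profile and without mode sums.
It includes a zonal flow and an $l=4$ second harmonic that the earlier calculation omits.
Under stated conditions on the star and the mode, the crust mass $M_c$ bounds this coefficient.
For a mode confined to a thin outer shell, $-\keff\leq164\,(M/M_c)\,GM/(R^3\omega_g^2)$.
With the parameters of KYV this is $1.1\times10^6$, which is below their locking threshold; a cruder bound for the full sphere gives $10^7$.
We also obtain a virial identity that limits the mode frequency with no expansion in amplitude.
Well below the threshold, the phase shift at $1.05\,{\rm kHz}$ is about $0.15\,{\rm rad}$.
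\end{abstract}

\maketitle

\section{Introduction}
Since the observation of GW170817~\cite{gw170817}, tides in neutron star~(NS) binaries have served as a probe of dense matter.
Most of their imprint on the gravitational wave~(GW) signal is described by the tidal deformability~\cite{flanagan08}, which the fundamental~($f$-) mode dominates.
Gravity~($g$-) modes carry different information, because they are restored by gradients of composition~\cite{reisenegger92}.
They pass through resonance early in the inspiral.
In linear theory they absorb little energy, in both Newtonian~\cite{lai94,reisenegger94} and relativistic~\cite{gao26} treatments.

Kwon, Yu, and Venumadhav (hereafter KYV)~\cite{kyv1,kyv2} proposed that nonlinearity changes this conclusion.
The frequency of the $n=1$, $l=m=2$ $g$-mode depends on its amplitude $\chi_g$ as
\begin{align}
\omega^2=\omega_g^2\left(1-\keff|\chi_g|^2\right).\label{eqn:kdef}
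\end{align}
If $\keff$ is more negative than a threshold $\kcrit$, the amplitude adjusts so that $\omega$ follows the rising tidal frequency.
This resonance locking~(RL) is an instance of autoresonance~\cite{fajans01}.
For a $1.4$-$1.4\,M_\odot$ binary with the SLy4 equation of state, KYV found $\keff\approx-2\times10^7$ and $\kcrit\approx-1.5\times10^6$.
Their lock lasts from $94.6\,{\rm Hz}$ to about $1\,{\rm kHz}$ and shifts the GW phase by about $3\,{\rm rad}$.

The prediction remains untested in the full nonlinear theory~\cite{radice26}.
Recent simulations have followed nonlinear $f$-modes~\cite{kuan25,guo26}.
For $g$-modes, Reboul-Salze \emph{et~al.}~\cite{reboul25} simulated a viscous Boussinesq shell and found that the modes drive differential rotation and a spin-up that widens the resonance.
Such flows are absent from the basis of modes used by KYV.

There is also a reason to examine $\keff$ itself, since it is a difference between large three- and four-mode terms.
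Venumadhav, Zimmerman, and Hirata~\cite{vzh} used a volume-preserving transformation to show that analogous terms cancel when a pair of $g$-modes couples to a static tide (see Weinberg~\cite{w16} for time-dependent tides).
Our argument carries their idea over to the self-coupling of a $g$-mode.

In this paper, we calculate $\keff$ in variables that build in the cancellation, and we bound the result.
The tools are standard in fluid dynamics: layer coordinates, Hamilton's principle with relabeling symmetry~\cite{friedman78,salmon88}, and the averaged Lagrangian~\cite{whitham74}.
Amplitude expansions of internal waves in a plane channel go back to Refs.~\cite{thorpe68,grimshaw77}.
To our knowledge, the stellar coefficient and the bounds below are new.

The paper is organized as follows.
In Sec.~\ref{sec:form}, we derive the nonlinear Lagrangian of a weakly stratified star.
In Sec.~\ref{sec:rl}, we establish the cancellation, give the complete $\keff$, and compare it with the threshold.
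We then bound the frequency at finite amplitude and calculate the dephasing.
Section~\ref{sec:disc} states the limits of these results, and Sec.~\ref{sec:conc} concludes.

\section{Formalism\label{sec:form}}
We consider a cold, nonrotating, Newtonian NS of mass $M$ and radius $R$, made of a perfect fluid whose composition $Y$ is frozen.
The crust is a fluid of uniform composition, so its Brunt-V\"ais\"al\"a frequency $N$ vanishes.
Its mass is $M_c$ and its inner radius is $r_c$.
As in KYV, the eigenmodes are normalized by $\omega_a^2\int\dd^3x\,\rho|\bm\xi_a|^2=E_0\equiv GM^2/R$.

We label each fluid layer by the mass $q$ that it encloses, and write $\bar q=M-q$ for the mass above it.
We split the specific internal energy as
\begin{align}
e(\rho,Y(q))=e_0(\rho)+e_1(\rho,q),
\end{align}
where $e_0$ is the barotrope that reproduces the background pressure.
At a layer's initial density, $\partial_\rho e_1=0$ and $\rho^2\partial_\rho^2e_1=c_s^2-c_e^2$, where $c_s$ and $c_e$ are the frozen and equilibrium sound speeds.
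The stratification of an NS is weak, and we count $e_1$ as being of order $\epsilon\sim1-c_e^2/c_s^2\ll1$.
Then $\omega_g^2\propto\epsilon$.

The potential energy is $\mathcal V+W$.
Here $W$ is the mass integral of $e_1$, while $\mathcal V$ contains $e_0$ and self-gravity and depends only on the Eulerian density.
For motion on the timescale $\omega_g^{-1}$, both $W$ and the kinetic energy $K$ are $\mathcal O(\epsilon)$.
Deforming the density of a stable star instead costs an energy of order $\epsilon^0$.
To leading order, the Eulerian density therefore keeps its background value $\rho(r)$.
This is the anelastic limit, and it places no restriction on the size of the displacement.

Let $s$ be the background mass inside radius $r$, and define
\begin{align}
\alpha(s)=\left(\frac{\dd r}{\dd s}\right)^2=\frac{1}{(4\pi\rho r^2)^2},\qquad\beta(s)=r^2.
\end{align}
The layer $q$ lies at $s=q+u(t,q,\theta,\phi)$ and has relative thickness $h=1+u_q$.
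We assume that the layers do not overturn, so $h>0$.
Below, $\nabla$ and $\av{\cdots}$ are the gradient and the average on the unit sphere, and dots are time derivatives at fixed $(q,\theta,\phi)$.
Mass conservation gives $\av u=0$, $u=0$ at $q=0$ and $M$, and
\begin{align}
\dot u_q+\nabla\cdot\mbf F=0,\label{eqn:cont}
\end{align}
where $r\mbf F/h$ is the horizontal velocity.
A fluid element changes its $s$ at the rate $S=\dot u+\mbf F\cdot\nabla u/h$, so that
\begin{align}
K=\frac12\int\dd q\,\Big\langle\beta(s)\frac{|\mbf F|^2}{h}+\alpha(s)hS^2\Big\rangle.\label{eqn:K}
\end{align}

With $A(s,q)=e_1(\rho(s),q)$, the buoyancy energy is $W=\int\dd q\,\av{hA(q+u,q)}$.
We subtract from the integrand the total $q$-derivative of $\int_q^{q+u}A(s,q)\,\dd s$ and use $\av u=0$.
Up to a constant, this gives $W=\int\dd q\,\av w$ with
\begin{align}
w&=-\int_0^u\dd u'\,(u-u')A_{sq}(q+u',q)\nonumber\\
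&=\nu\left(\frac{u^2}{2}+b_1\frac{u^3}{6}+b_2\frac{u^4}{24}+\cdots\right).\label{eqn:w}
\end{align}
Since $A_s(q,q)=0$, we have $\nu=A_{ss}(q,q)=\alpha N^2$ at leading order.

The coefficients $b_1$ and $b_2$ describe how the buoyancy of a layer changes as it is displaced.
Near the surface, $P\propto M-s$ and $A_{sq}\propto(\partial\rho^{-1}/\partial Y)_P$.
If this derivative scales as $P^{-j}$, then
\begin{align}
A_{sq}\propto(M-s)^{-j},\quad b_1=\frac{j}{\bar q},\quad b_2=\frac{j(j+1)}{\bar q^2}.\label{eqn:j}
\end{align}
Incompressible layers have $j=0$.
Polytropic layers with a common exponent $\Gamma$ have $j=1/\Gamma$.

The motion makes $\int\dd t\,(K-W)$ stationary under \emph{all} variations of $u$ and $\mbf F$ that respect Eq.~\eqref{eqn:cont}.
To see this, note that any such variation is a displacement of fluid elements, to which Hamilton's principle applies, plus a divergence-free change of $\mbf F$.
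The energy $K$ is stationary under the latter if and only if $\beta\mbf F/h+\alpha S\nabla u$ is a gradient, \emph{i.e.}, if the circulation vanishes around every loop within a layer.
Kelvin's theorem guarantees this for a star that starts at rest, whatever tidal potential acts on it.

For the $l=m=2$ mode, we define $z=\sin^2\theta$ and $y+i\tilde y=ze^{i(2\phi-\omega t)}$.
The linear solution is
\begin{align}
u_1=\psi(q)\,y,\qquad\mbf F_1=\tfrac16\omega\psi'\,\nabla\tilde y.\label{eqn:lin}
\end{align}
Its radial displacement and fractional change of thickness have the amplitudes
\begin{align}
\xi=\sqrt\alpha\,\psi,\qquad\delta=\psi'.
\end{align}
The quadratic Lagrangian is $\frac2{15}(\omega^2T-\int\dd q\,\nu\psi^2)$, where
\begin{align}
T[\psi]=\int\dd q\left(\tfrac16r^2\psi'^2+\alpha\psi^2\right).
\end{align}
The $n=1$ mode has the highest frequency among the $l=2$ $g$-modes.
Hence we may take $\psi>0$, and
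\begin{align}
\int\dd q\,\nu\varphi^2\leq\omega_g^2\,T[\varphi]\label{eqn:rayleigh}
\end{align}
for every $\varphi$ that vanishes at $q=0$ and $M$, with equality for $\varphi=\psi$.
Equating the mass-weighted square of the displacement to that of $\chi_g\bm\xi_g+{\rm c.c.}$ fixes the normalization,
\begin{align}
T\equiv T[\psi]=\frac{15}{2}\frac{E_0}{\omega_g^2}|\chi_g|^2.\label{eqn:norm}
\end{align}

\section{Resonance Locking\label{sec:rl}}
\subsection{The Effective Coupling $\keff$\label{subsec:kappa}}
\subsubsection{Cancellation by the high-frequency modes}
We first return to the compressible star and examine the coefficient that KYV use,
\begin{align}
\kappa_{\mathcal R}=3\kappa_{gg^*gg^*}+4\sum_{a\in\mathcal R}^{m_a=0}\kappa_{gg^*a}^2+2\sum_{a\in\mathcal R}^{m_a=-4}\kappa_{gga}^2.\label{eqn:kyv}
\end{align}
The retained set $\mathcal R$ consists of $f$- and pressure ($p$-) modes with radial orders up to 60.
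Equivalently, $-\frac12E_0\kappa_{\mathcal R}|\chi_g|^4$ is the quartic potential energy after minimization over the modes in $\mathcal R$ (Appendix~C of Ref.~\cite{kyv2}).
Because $\bm\xi_g\propto\omega_g^{-1}$, each term in Eq.~\eqref{eqn:kyv} is $\mathcal O(\epsilon^{-2})$.
Only $\mathcal V$ contributes at this order, and the field $\bm\zeta=\chi_g\bm\xi_g+{\rm c.c.}$ obeys $\nabla_{\!x}\cdot(\rho\bm\zeta)=0$.

Following the field $\bm\zeta$ for a parameter length $\lambda$ displaces the fluid by
\begin{align}
\lambda\bm\zeta+\lambda^2\bm\zeta_2+\mathcal O(\lambda^3),\qquad\bm\zeta_2=\tfrac12\bm\zeta\cdot\nabla_{\!x}\bm\zeta.
\end{align}
This leaves the density unchanged, so the displaced star is an equilibrium of $\mathcal V$ for every $\lambda$.
Let $\mathcal V_n$ be the $n$th derivative of $\mathcal V$ with respect to the displacement.
The first two orders of the equilibrium condition, and the third order contracted with $\bm\zeta$, read
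\begin{subequations}
\begin{align}
&\mathcal V_2(\bm\zeta,\cdot)=0,\\
&\mathcal V_2(\bm\zeta_2,\cdot)+\tfrac12\mathcal V_3(\bm\zeta,\bm\zeta,\cdot)=0,\\
&\mathcal V_3(\bm\zeta,\bm\zeta,\bm\zeta_2)+\tfrac16\mathcal V_4(\bm\zeta,\bm\zeta,\bm\zeta,\bm\zeta)=0.
\end{align}
\end{subequations}
For a displacement $\bm\zeta+\bm\chi_2$, with $\bm\chi_2$ of second order, the quartic energy is therefore a perfect square:
\begin{multline}
\tfrac1{24}\mathcal V_4(\bm\zeta,\bm\zeta,\bm\zeta,\bm\zeta)+\tfrac12\mathcal V_3(\bm\zeta,\bm\zeta,\bm\chi_2)+\tfrac12\mathcal V_2(\bm\chi_2,\bm\chi_2)\\
=\tfrac12\mathcal V_2(\bm\chi_2-\bm\zeta_2,\bm\chi_2-\bm\zeta_2).
\end{multline}
The $f$- and $p$-modes diagonalize $\mathcal V_2$ and span the complement of its null space.
Let $c_a$ be the amplitudes of $\bm\zeta_2$ in these modes.
Minimizing over the modes in $\mathcal R$ gives
\begin{align}
\kappa_{\mathcal R}=-\sum_{a\notin\mathcal R}\frac{|c_a|^2}{|\chi_g|^4}+\mathcal O(\epsilon^{-1}).\label{eqn:sumrule}
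\end{align}

Thus the leading part of Eq.~\eqref{eqn:kyv} comes entirely from the modes that were \emph{left out}.
It vanishes for a complete set and is never positive, so a truncation error imitates the stiffening that RL requires.
A static tidal potential couples only to the density and preserves the symmetry.
The relaxed value of $\mathcal V$ is then still independent of $\chi_g$.
Hence the leading part of the $gggf$ coefficient $\gamma_{\rm eff}$, which sustains the lock in KYV, also vanishes for a complete set.

\subsubsection{The complete coefficient}
The physical $\keff$ is $\mathcal O(\epsilon^{-1})$.
Equation~\eqref{eqn:kyv} is incomplete at this order even when it has converged.
It omits the inertia of the daughter modes, the zero-frequency toroidal motions, and the other $g$-modes.
The Lagrangian $K-W$ of Sec.~\ref{sec:form} contains all three.

We expand it to fourth order in Appendix~\ref{app:quartic}.
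At second order, the mode drives a static distortion of the layers, a prograde zonal flow
\begin{align}
\mbf F_{\rm z}=\frac{\omega Z}{r^2}\sin^3\theta\,\hat{\bm\phi},\qquad Z=\frac{r^2\delta^2}{6}-\frac{r\delta\xi}{3}+\xi^2,\label{eqn:zonal}
\end{align}
and an $l=m=4$ second harmonic.
The profile $\psi_2(q)$ of the harmonic vanishes at both ends and minimizes $\frac12\mathcal D+\mathcal S$, where
\begin{align}
\mathcal D[\varphi]&=\int\dd q\Big(\frac{r^2\varphi'^2}{5}+4\alpha\varphi^2-\frac{\nu\varphi^2}{\omega_g^2}\Big),\\
\mathcal S[\varphi]&=\int\dd q\Big(\mathcal P\varphi'+\mathcal Q\sqrt\alpha\,\varphi-\frac{\nu b_1\psi^2\varphi}{4\omega_g^2}\Big),\label{eqn:S}\\
\mathcal P&=-\tfrac19r^2\delta^2+\tfrac16r\delta\xi+\tfrac14\xi^2,\\
\mathcal Q&=\tfrac1{18}r\delta^2-\tfrac12\delta\xi+\tfrac32k\xi^2,
\end{align}
and $k=-\dd\ln(\rho r^2)/\dd r$.
Equation~\eqref{eqn:rayleigh} implies
\begin{align}
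\mathcal D[\varphi]\geq\int\dd q\Big(\frac{r^2\varphi'^2}{30}+3\alpha\varphi^2\Big)\geq\frac{T[\varphi]}{5}.\label{eqn:gap}
\end{align}
The minimizer is therefore unique, and no stratification profile can make the second harmonic resonant.

With these responses eliminated, the Lagrangian is $\frac2{15}(\omega^2-\omega_g^2)T+\omega_g^2\mathcal C$, where
\begin{widetext}
\begin{align}
\mathcal C={}&\int\dd q\left\{\frac{4}{405}\delta^2\left[(r\delta-\xi)^2+kr\xi^2\right]+\frac{32}{2835}\delta^2\xi^2-\frac{16}{135}k\delta\xi^3\right\}-\frac{8}{35}\int\dd q\,\frac{Z^2}{r^2}-\frac{32}{315}\mathcal D[\psi_2]\nonumber\\
&+\int\dd q\,\frac{\nu\psi^2}{\omega_g^2}\left[\frac{8}{2025}\delta^2+\frac{32}{4725}b_1\psi\delta+\frac{2}{525}b_1^2\psi^2\right]-\frac{2}{315}\int\dd q\,\frac{\nu b_2\psi^4}{\omega_g^2}.\label{eqn:C}
\end{align}
\end{widetext}
The five terms come from the quartic kinetic energy, the zonal flow, the second harmonic, the static distortion, and the quartic buoyancy energy.
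Since $T$ is quadratic and $\mathcal C$ is quartic in the amplitude, stationarity gives $\omega^2/\omega_g^2-1=-15\,\mathcal C/T$.
Equations~\eqref{eqn:kdef} and \eqref{eqn:norm} then yield
\begin{align}
\keff=\frac{225}{2}\frac{E_0}{\omega_g^2}\frac{\mathcal C}{T^2}\left[1+\mathcal O(\epsilon)\right].\label{eqn:keff}
\end{align}
Evaluating this requires the linear eigenfunction and one linear ordinary differential equation for $\psi_2$.
No radial derivative of $N$ appears, so the jump of $N$ at the base of the crust causes no difficulty.

\subsection{Initiation of the Lock\label{subsec:init}}
RL needs $-\keff$ to be large, so we seek upper bounds on it.
The natural measure of amplitude is the steepness
\begin{align}
\sigma=\max_q|\delta|,
\end{align}
and the natural unit for $\keff$ is
\begin{align}
\mathcal N=\frac{M}{M_c}\frac{GM}{R^3\omega_g^2}.
\end{align}
KYV report $M=1.4\,M_\odot$, $R\approx13\,{\rm km}$, $\omega_g/2\pi=94.6\,{\rm Hz}$, and $M_c\approx10^{32}\,{\rm g}$~\cite{kyv2}.
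These values give $\mathcal N\approx6.7\times10^3$.
The bounds below are proved in Appendix~\ref{app:bounds}.

\subsubsection{Full sphere}
Let $q_<=\min(q,\bar q)$.
We assume that the density decreases outward and satisfies
\begin{align}
-\frac1q\leq k\frac{\dd r}{\dd q}\leq\frac1{\bar q},\qquad q_<\leq2\pi\rho r^3,\label{eqn:hyp1}
\end{align}
as it does in a polytrope of index one.
For the equation of state, we assume
\begin{align}
\frac{\int\dd q\,\nu b_1^2\psi^4}{\int\dd q\,\nu\psi^2}\leq4\sigma^2,\qquad\frac{\int\dd q\,\nu b_2\psi^4}{\int\dd q\,\nu\psi^2}\leq6\sigma^2.\label{eqn:hyp2}
\end{align}
Since $\psi\leq\sigma q_<$, it suffices that $|b_1|\leq2/q_<$ and $b_2\leq6/q_<^2$.
This covers $0\leq j\leq2$ in Eq.~\eqref{eqn:j}.
Then, for every profile $N(r)$,
\begin{align}
-\keff|\chi_g|^2\leq20\,\sigma^2.\label{eqn:bound1}
\end{align}

The neutral crust moves almost as a single layer, and its inertia limits the steepness at a given energy.
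Its base obeys
\begin{align}
\delta(r_c)^2\leq\frac{45\,\mathcal N|\chi_g|^2}{(3-2R/r_c)^2}\qquad(r_c>2R/3).\label{eqn:crust}
\end{align}
If $|\delta|$ is largest there and $r_c\geq0.9R$, it follows that
\begin{align}
-\keff\leq1500\,\mathcal N.\label{eqn:bound2}
\end{align}
The condition on $|\delta|$ is an assumption about the linear eigenfunction.
It holds automatically in the limit that we consider next.

\subsubsection{Thin shell}
KYV find that their coupling accumulates at $0.8\lesssim r/R\lesssim0.9$, just below the crust.
This motivates the limit in which the crust and the layers that carry the mode form a thin shell.
We then set $r=R$ and neglect $\xi$ against $r\delta$.
We assume $0\leq b_1\leq2/\bar q$ and $b_2\leq6/\bar q^2$.
For every stratification of the shell,
\begin{align}
\sigma^2&\leq45\,\mathcal N|\chi_g|^2,\label{eqn:sigma}\\
-\keff&\leq\frac{3440}{21}\,\mathcal N<164\,\mathcal N.\label{eqn:bound3}
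\end{align}
The constant is close to optimal.
If all the stratification lies in a narrow layer at the base of the crust, Eq.~\eqref{eqn:keff} gives
\begin{align}
-\keff=\left(\frac{8644}{63}-\frac{754}{7}j+\frac{162}{7}j^2\right)\mathcal N,\label{eqn:narrow}
\end{align}
which is $137\,\mathcal N$ for $j=0$ and $53\,\mathcal N$ for $j=1$.

\begin{table}
\caption{Values of $-\keff$ for $\mathcal N=6.7\times10^3$, compared with the value and the threshold reported by KYV~\cite{kyv2}.\label{tab:vals}}
\begin{ruledtabular}
\begin{tabular}{lr}
Truncated mode sum of KYV&$2\times10^7$\\
Full-sphere bound, Eq.~\eqref{eqn:bound2}&$\leq1.0\times10^7$\\
Locking threshold, $-\kcrit$&$1.5\times10^6$\\
Thin-shell bound, Eq.~\eqref{eqn:bound3}&$\leq1.1\times10^6$\\
Narrow layer, $j=0$&$9.1\times10^5$\\
Narrow layer, $j=1$&$3.5\times10^5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:vals} collects the numbers.
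The coefficient of KYV exceeds the full-sphere bound by a factor of 2 and the thin-shell bound by a factor of 18.
In the thin-shell limit, no stratification with their $\omega_g$ and $M_c$ reaches their threshold.

\subsection{Maintaining the Lock\label{subsec:maintain}}
A star with a lighter crust or a stronger tidal coupling could still be captured.
The locked state is a nearly free oscillation, since its detuning is small compared with its frequency~\cite{kyv2}.
We therefore ask how fast a free oscillation can be, making no expansion in amplitude.

Consider the variation $u\to u+\lambda u$, $\mbf F\to\mbf F+\lambda\mbf F+\dot\lambda\mbf G$, where $\lambda(t)$ is infinitesimal and $\nabla\cdot\mbf G=-u_q$.
It respects Eq.~\eqref{eqn:cont}.
The terms proportional to $\lambda$ in the changes of $h$ and $hS$ are $h-1$ and $2hS-\dot u$.
Stationarity of the action gives the virial identity
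\begin{align}
\frac{\dd\mathcal G}{\dd t}=\mathcal K-\mathcal U,\qquad\mathcal U=\int\dd q\,\av{u\,\partial_uw},\label{eqn:virial}
\end{align}
where
\begin{align}
\mathcal G&=\int\dd q\,\Big\langle\frac{\beta}{h}\mbf F\cdot\mbf G+\alpha S(hu+\mbf G\cdot\nabla u)\Big\rangle,\\
\mathcal K&=\frac12\int\dd q\,\Big\langle\beta\,\frac{1+h+h\hat\beta}{h^2}|\mbf F|^2\nonumber\\
&\qquad\qquad+\alpha\left[(1+3h+h\hat\alpha)S^2-2S\dot u\right]\Big\rangle.\label{eqn:calK}
\end{align}
Here $\alpha$ and $\beta$ are evaluated at $s$, $\hat\alpha=u\alpha'/\alpha$, and $\hat\beta=u\beta'/\beta$.
For any motion with bounded $\mathcal G$, the time averages obey $\overline{\mathcal K}=\overline{\mathcal U}$.

The first condition in Eq.~\eqref{eqn:hyp1} gives $\hat\alpha\geq-2$, because $-(M-s)\leq u\leq s$.
The square bracket in Eq.~\eqref{eqn:calK} is then at least $S^2-2S\dot u\geq-\dot u^2$.
Therefore
\begin{align}
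\overline{\mathcal U}\geq c\,\mathcal T_{\rm h}-\tfrac12\mathcal T_{\rm r},\label{eqn:Ulow}
\end{align}
where
\begin{align}
c&=\inf\frac{\beta(s)}{\beta(q)}\frac{1+h+h\hat\beta}{2h^2},\\
\mathcal T_{\rm h}&=\int\dd q\,\beta(q)\,\overline{\av{|\mbf F|^2}},\\
\mathcal T_{\rm r}&=\int\dd q\,\overline{\av{\max[\alpha(q),\alpha(s)]\,\dot u^2}}.
\end{align}

Let $u^{(2)}$ be the $l=2$ part of $u$, and let $\|u\|^2=\int\dd q\,\nu\,\overline{\av{u^2}}$.
We define the mean frequency of the quadrupolar motion, its share of the total, and the stiffening of the buoyancy by
\begin{align}
\bar\omega^2=\frac{\|\dot u^{(2)}\|^2}{\|u^{(2)}\|^2},\quad f_2=\frac{\|u^{(2)}\|^2}{\|u\|^2},\quad\Lambda=\frac{\overline{\mathcal U}}{\|u\|^2}.
\end{align}
Equation~\eqref{eqn:cont} implies $\av{|\mbf F|^2}\geq\av{(\dot u^{(2)}_q)^2}/6$.
Applying Eq.~\eqref{eqn:rayleigh} to each $l=2$ harmonic of $\dot u$ thus gives $\|\dot u^{(2)}\|^2\leq\omega_g^2(\mathcal T_{\rm h}+\mathcal T_{\rm r})$.
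Dividing by Eq.~\eqref{eqn:Ulow}, we find
\begin{align}
\frac{\bar\omega^2}{\omega_g^2}\leq\frac{\Lambda}{f_2}\,\frac{\mathcal T_{\rm h}+\mathcal T_{\rm r}}{c\,\mathcal T_{\rm h}-\mathcal T_{\rm r}/2}\label{eqn:ceiling}
\end{align}
whenever the denominator is positive.
This holds in the full sphere and does not involve $\keff$.

In a thin shell, $\mathcal T_{\rm r}/\mathcal T_{\rm h}$ and $\hat\beta$ are negligible.
Suppose that $|h-1|\leq\sigma<1$, so that $|u|\leq\sigma\bar q$.
Then $c\geq(2+\sigma)/[2(1+\sigma)^2]$, and the power law \eqref{eqn:j} with $0\leq j\leq2$ gives $\Lambda\leq1/(1-\sigma)$.
Hence
\begin{align}
\frac{\bar\omega^2}{\omega_g^2}\leq\frac{2(1+\sigma)^2}{f_2\,(2+\sigma)(1-\sigma)}.\label{eqn:ceiling2}
\end{align}

If $f_2\geq1/2$ and no layer changes its thickness by more than half, then $\bar\omega\leq2.7\,\omega_g$, or about $255\,{\rm Hz}$.
Reaching $1.05\,{\rm kHz}$ with $f_2\geq1/2$ would require $\sigma>0.95$.
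The solution of KYV reaches $3\omega_g$ at $|\chi_g|^2\approx4\times10^{-7}$, where Eq.~\eqref{eqn:sigma} gives a steepness of at most $0.35$.
Equation~\eqref{eqn:ceiling2} would then require $f_2<0.27$, whereas their locked motion is a single $l=2$ mode.

\subsection{Analytical Dephasing Estimate\label{subsec:deph}}
Near resonance, the mode obeys $\ddot\chi_g+\omega^2\chi_g=\omega_g^2V_ge^{-2i\Phi}$, with $\omega$ given by Eq.~\eqref{eqn:kdef}.
Here $\Phi$ is the orbital phase, $\Omega=\dot\Phi$, and $V_g$ is the amplitude of the tidal driving.
In these terms the threshold of KYV is $\kcrit=-V_g^{-2}(8\dot\Omega/\pi\omega_g^2)^{3/2}$.
We measure time from the linear resonance and set
\begin{align}
\tau=(2\dot\Omega)^{1/2}t,\qquad\chi_g=-\frac{\omega_gV_g}{(8\dot\Omega)^{1/2}}\,B\,e^{i\tau^2/2-2i\Phi}.
\end{align}
To leading order in $\dot\Omega/\omega_g^2$,
\begin{align}
i\frac{\dd B}{\dd\tau}-\mu^2|B|^2B=e^{-i\tau^2/2},\qquad\mu^2=\frac{\keff}{\pi^{3/2}\kcrit}.\label{eqn:env}
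\end{align}
This is the standard equation of autoresonance.
Its capture threshold is known numerically to be $\mu\approx0.41$~\cite{fajans01,barth11}, or $\keff\approx0.94\,\kcrit$, which agrees well with the estimate of KYV.

Below the threshold, the mode leaves the resonance with a fixed energy.
In Appendix~\ref{app:passage}, we find
\begin{align}
\frac{\Delta E}{E_0}=\frac{\pi\omega_g^2V_g^2}{2\dot\Omega}\left[1+\frac{\sqrt2}{\pi}\frac{\keff}{\kcrit}+\mathcal O(\mu^4)\right].\label{eqn:energy}
\end{align}
Removing this energy from the orbit advances the inspiral by a time $\Delta E/L_{\rm gw}$, where $L_{\rm gw}$ is the GW luminosity at resonance.
Above the resonance, the frequency-domain phase changes by~\cite{lai94}
\begin{align}
\Delta\Psi_g=-\frac{\Delta E}{L_{\rm gw}}\left(2\pi f_{\rm gw}-\omega_g\right).
\end{align}

For the binary of KYV, the quadrupole formula gives $\dot\Omega/\omega_g^2=1.26\times10^{-4}$ and $L_{\rm gw}=1.6\times10^{51}\,{\rm erg\,s^{-1}}$.
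Their $\kcrit$ corresponds to $|V_g|\approx2.0\times10^{-6}$, so the prefactor in Eq.~\eqref{eqn:energy} is $4.8\times10^{-8}$.
Equation~\eqref{eqn:sigma} then gives $\sigma\lesssim0.1$, consistent with our expansion in amplitude.
Each star contributes
\begin{align}
\Delta\Psi_g\approx-7\times10^{-3}\Big(1+0.45\frac{\keff}{\kcrit}\Big)\Big(\frac{2\pi f_{\rm gw}}{\omega_g}-1\Big).
\end{align}
At $1.05\,{\rm kHz}$, the two stars together give $0.14\,{\rm rad}$ for $\keff=0$ and $0.16\,{\rm rad}$ for the narrow layer with $j=1$.
This is about 20 times smaller than the shift from a sustained lock.
It is also linear in $f_{\rm gw}$, so above the resonance it amounts to an offset in time and phase.

\section{Discussion\label{sec:disc}}
Our results rest on different sets of assumptions.
Equations~\eqref{eqn:sumrule} and \eqref{eqn:keff} are asymptotic in $\epsilon$ and hold for any stratification profile.
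Equations~\eqref{eqn:virial} and \eqref{eqn:ceiling} are exact within the anelastic theory, but they apply to free motion that has not overturned.
The entries in Table~\ref{tab:vals} depend on the further conditions of Sec.~\ref{subsec:init}.

We have not evaluated Eq.~\eqref{eqn:keff}, or checked those conditions, with the SLy4 eigenfunction.
The thin-shell bound lies far below the coefficient of KYV, but only modestly below the threshold.
The shell is not very thin: using $0.9R$ for its radius would raise the bound to $1.35\times10^6$.
The crust mass is also known only approximately.
Our results therefore weigh strongly against a lock that lasts until merger, but they do not rigorously exclude a short lock in that particular star.

We have also not repeated the numerical mode sum of KYV, so we cannot say how much of their value is due to truncation.
Equation~\eqref{eqn:sumrule} makes truncation a natural suspect.
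The density perturbation of $\bm\zeta_2$ contains the radial shear of the mode, which jumps where $N$ jumps, and expansions of discontinuous functions converge slowly.
The cancellation also requires that self-gravity be treated consistently in all the eigenfunctions and couplings.
A direct test is to rescale $N^2$ on a fixed background.
The physical coefficient scales as $\omega_g^{-2}$, whereas an uncanceled remainder scales as $\omega_g^{-4}$.

Finally, we have neglected spin, superfluidity, crustal elasticity, and relativity, as did KYV.
We have taken the energy $e$ to be continuous in the layer label.
A model in which it jumps at the base of the crust adds a surface term to $W$.
That would leave Eq.~\eqref{eqn:sumrule} and the order of $\keff$ unchanged, but it could alter the constants in our bounds.

\section{Conclusion\label{sec:conc}}
We have shown that the three- and four-mode terms in the self-coupling of a $g$-mode cancel exactly at leading order in the stratification.
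The anharmonicity that survives is given by Eqs.~\eqref{eqn:C} and \eqref{eqn:keff}.
The zonal flow and the second harmonic always raise the frequency, so RL remains possible in principle.

The strength of the effect is limited, however.
The fractional shift of $\omega^2$ is at most $20\sigma^2$ at leading order in the steepness $\sigma$, and for a thin shell $-\keff<164\,\mathcal N$.
Beyond perturbation theory, Eq.~\eqref{eqn:ceiling2} keeps a mainly quadrupolar oscillation of such a shell within a few times $\omega_g$, unless the layers change their thickness by nearly $100\%$ or more.
Within these assumptions, the lock to $1\,{\rm kHz}$ that underlies the predicted $3\,{\rm rad}$ shift does not occur.

Equation~\eqref{eqn:keff} makes it inexpensive to survey equations of state for stars that do cross the threshold.
The scaling of $\mathcal N$ points to stars in which a light neutral envelope lies directly above a strongly stratified layer.

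\appendix
\section{Quartic Terms in the Lagrangian\label{app:quartic}}
In this appendix, $\alpha$ and $\beta$ are evaluated at $q$.
Expanding Eq.~\eqref{eqn:K} gives
\begin{align}
K_2={}&\frac12\int\dd q\,\av{\beta|\mbf F|^2+\alpha\dot u^2},\\
K_3={}&\frac12\int\dd q\,\big\langle(\beta'u-\beta u_q)|\mbf F|^2+(\alpha u)_q\dot u^2\nonumber\\
&\qquad+2\alpha\dot u\,\mbf F\cdot\nabla u\big\rangle,\\
K_4={}&\frac12\int\dd q\,\big\langle(\tfrac12\beta''u^2-\beta'uu_q+\beta u_q^2)|\mbf F|^2\nonumber\\
&\qquad+(\tfrac12\alpha''u^2+\alpha'uu_q)\dot u^2\nonumber\\
&\qquad+2\alpha'u\dot u\,\mbf F\cdot\nabla u+\alpha(\mbf F\cdot\nabla u)^2\big\rangle.
\end{align}
Let $y_2+i\tilde y_2=(y+i\tilde y)^2$.
We need the identities
\begin{align}
|\nabla\tilde y|^2&=4z-2z^2+2y_2,\qquad\nabla y\cdot\nabla\tilde y=-4y\tilde y,\nonumber\\
y\nabla\tilde y&=\tfrac14\nabla\tilde y_2+\sin^3\theta\,\hat{\bm\phi},\nonumber\\
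\tilde y\nabla y&=\tfrac14\nabla\tilde y_2-\sin^3\theta\,\hat{\bm\phi}.
\end{align}
The averages of $z$, $z^2$, $z^3$, and $z^4$ are $\frac23$, $\frac8{15}$, $\frac{16}{35}$, and $\frac{128}{315}$.
They give
\begin{align}
&\av{y^2}=\tfrac4{15},\quad\av{y^4}=\tfrac{16}{105},\quad\av{y^2\tilde y^2}=\tfrac{16}{315},\nonumber\\
&\av{y^2|\nabla\tilde y|^2}=\tfrac{32}{45},\quad\av{y_2^2}=\tfrac{64}{315}\equiv n_2,\nonumber\\
&\av{y^2y_2}=-\av{\tilde y^2y_2}=\av{y\tilde y\tilde y_2}=n_2/2.
\end{align}

The second-order fields have $m=0$ or $l=m=4$:
\begin{align}
u_2&=u_0(q,\theta)+\psi_2y_2,\nonumber\\
\mbf F_2&=\mbf F_{\rm z}+\tfrac1{10}\omega\psi_2'\nabla\tilde y_2,
\end{align}
with $\av{u_0}=0$ and $\nabla\cdot\mbf F_{\rm z}=0$.
Third-order fields drop out of the quartic Lagrangian because $u_1$ solves the linear equations.
We may set $\omega=\omega_g$ in all quartic terms.

\emph{Direct terms.}
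Inserting Eq.~\eqref{eqn:lin} into $K_4$ gives
\begin{multline}
\frac{K_4}{\omega^2}=\int\dd q\,\Big[\tfrac4{405}\psi'^2\left(\tfrac12\beta''\psi^2-\beta'\psi\psi'+\beta\psi'^2\right)\\
+\tfrac8{315}\left(\tfrac12\alpha''\psi^4-\tfrac13\alpha'\psi^3\psi'+\tfrac49\alpha\psi^2\psi'^2\right)\Big].
\end{multline}
We integrate the $\alpha''$ term by parts and use $\beta'\psi=2r\xi$, $\beta''\psi^2=2(1+kr)\xi^2$, and $\alpha'\psi=2\alpha k\xi$.
This yields the first term of Eq.~\eqref{eqn:C}.
The last term of that equation is $-\int\dd q\,\nu b_2\psi^4\av{y^4}/(24\omega_g^2)$.

\emph{Zonal flow.}
The coefficient of $\mbf F_2$ in $K_3$ is
\begin{multline}
(\beta'u_1-\beta u_{1,q})\mbf F_1+\alpha\dot u_1\nabla u_1=-\omega Z\sin^3\theta\,\hat{\bm\phi}\\
+\frac\omega4\left[\tfrac16(\beta'\psi-\beta\psi')\psi'+\alpha\psi^2\right]\nabla\tilde y_2.
\end{multline}
Only the first part couples to $\mbf F_{\rm z}$.
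Adding $\frac12\beta|\mbf F_{\rm z}|^2$ and extremizing gives Eq.~\eqref{eqn:zonal}.
The contribution to the Lagrangian is $-\frac12\omega^2\av{z^3}\int\dd q\,Z^2/r^2$.

\emph{Second harmonic.}
The terms quadratic in $\psi_2$ sum to $\frac12n_2\omega^2\mathcal D[\psi_2]$.
The linear terms are $n_2\omega^2$ times the integral of
\begin{align}
&\tfrac1{36}(\beta'\psi_2-\beta\psi_2')\psi'^2+\tfrac12\psi_2'\left[\tfrac16(\beta'\psi-\beta\psi')\psi'+\alpha\psi^2\right]\nonumber\\
&-\tfrac14(\alpha\psi_2)'\psi^2+(\alpha\psi)'\psi\psi_2-\left(\tfrac23+\tfrac56\right)\alpha\psi\psi'\psi_2\nonumber\\
&-\nu b_1\psi^2\psi_2/(4\omega^2).
\end{align}
The first line comes from $u_2$ in the first term of $K_3$ and from $\mbf F_2$.
The second line comes from $u_2$ and $\dot u_2$ in the other two terms, and the third from $W$.
Their sum is the integrand of Eq.~\eqref{eqn:S}.
At the stationary point $\mathcal S[\psi_2]=-\mathcal D[\psi_2]$, so the contribution is $-\frac12n_2\omega^2\mathcal D[\psi_2]$.

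\emph{Static distortion.}
After integration by parts and use of Eq.~\eqref{eqn:cont}, the coefficient of $u_0$ in $K_3$ is
\begin{align}
\mbf F_1\cdot\left[(\beta\mbf F_1)_q-\alpha\nabla\dot u_1\right]=-\tfrac16\nu\psi\psi'|\nabla\tilde y|^2.
\end{align}
Here we used the linear equation
\begin{align}
(r^2\psi')'=6\left(\alpha-\nu/\omega_g^2\right)\psi.\label{eqn:ode}
\end{align}
Including $W$, the terms in $u_0$ are $-\int\dd q\,\nu\av{\frac12u_0^2+u_0H}$, with
\begin{align}
H=\tfrac13\psi\delta\,(2z-z^2)+\tfrac14b_1\psi^2z^2.
\end{align}
Thus $u_0=\av H-H$, and the contribution is $\frac12\int\dd q\,\nu(\av{H^2}-\av H^2)\geq0$.
The variances of $2z-z^2$ and $z^2$ are $\frac{16}{225}$ and $\frac{64}{525}$, and their covariance is $\frac{128}{1575}$.
This completes Eq.~\eqref{eqn:C}.

\emph{Check.}
The kinetic terms can be tested on the irrotational flow of a uniform fluid inside an ellipsoid that rotates at the rate $\omega/2$~\cite{lamb32}.
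For unit mass and semiaxes $(e^\lambda,e^{-\lambda},1)$, the exact energy is
\begin{align}
\frac K{\omega^2}=\frac{\sinh^22\lambda}{20\cosh2\lambda}=\frac{\lambda^2}{5}-\frac{2\lambda^4}{15}+\cdots.
\end{align}
The layers are similar ellipsoids, for which the relevant terms are $u/q=(3\lambda-\frac67\lambda^3)y+\lambda^2(\frac{15}4z^2-3z+\frac{15}4y_2)$.
Our expressions give $\lambda^2/5$ at leading order.
At order $\lambda^4$, they give $-\frac4{35}$ from $K_2[u_1]$, $\frac{104}{175}$ from the first term of Eq.~\eqref{eqn:C}, $-\frac{54}{175}$ from the zonal flow, and $-\frac6{35}$ from the second harmonic.
Because the boundary moves, the integrations by parts for $\alpha''$ and $u_0$ leave the surface terms $-\frac{16}{105}$ and $\frac2{105}$.
The total is $-\frac2{15}$, as required.

\section{Bounds on $\keff$\label{app:bounds}}
The static term of Eq.~\eqref{eqn:C} is nonnegative, so we drop it when bounding $-\mathcal C$ from above.

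\subsection{Full sphere}
Write $x=r\delta$, $e_{\rm h}=x^2/6$, $e_{\rm r}=\xi^2$, and $e_{\rm t}=e_{\rm h}+e_{\rm r}$, so that $T=\int\dd q\,e_{\rm t}$.
Equation~\eqref{eqn:hyp1} and $\psi\leq\sigma q_<$ give $|k\xi|\leq\sigma$ and $\xi\leq r\sigma/2$.
We also have $|x|\leq r\sigma$ and $|x|\xi\leq\sqrt6\,e_{\rm t}/2$.

Minus the first integrand of Eq.~\eqref{eqn:C} is at most
\begin{align}
\sigma^2\left(\tfrac4{405}|x|\xi+\tfrac{16}{135}\xi^2\right)\leq0.131\,\sigma^2e_{\rm t}.
\end{align}
Next, $0\leq Z\leq(1+1/\sqrt6)e_{\rm t}$ and $Z\leq\frac7{12}r^2\sigma^2$, so the zonal flow adds at most $0.188\,\sigma^2T$ to $-\mathcal C$.
By Eq.~\eqref{eqn:hyp2}, the $b_2$ term adds at most $0.039\,\sigma^2T$.

For the second harmonic, completing squares gives $-\frac5{36}x^2\leq\mathcal P\leq\frac5{16}\xi^2$.
In addition, $|\mathcal Q|\leq\sigma(|x|/18+2\xi)$.
Using $(a+b)^2\leq9a^2+\frac98b^2$ for the latter, we find
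\begin{align}
30\,\mathcal P^2/r^2&\leq\sigma^2\left(\tfrac{125}{36}e_{\rm h}+\tfrac{375}{512}e_{\rm r}\right),\nonumber\\
\mathcal Q^2/3&\leq\sigma^2\left(\tfrac1{18}e_{\rm h}+\tfrac32e_{\rm r}\right).
\end{align}
The sum is at most $3.53\,\sigma^2e_{\rm t}$.
By Eq.~\eqref{eqn:gap} and the Cauchy-Schwarz inequality, the first two terms of $\mathcal S[\psi_2]$ together are at most $\sigma(3.53\,T\mathcal D)^{1/2}$ in magnitude.
By Eqs.~\eqref{eqn:rayleigh}, \eqref{eqn:gap}, and \eqref{eqn:hyp2}, the third is at most $\frac12\sigma(5T\mathcal D)^{1/2}$.
Since $\mathcal D=-\mathcal S$,
\begin{align}
\mathcal D[\psi_2]\leq\big(\sqrt{3.53}+\sqrt5/2\big)^2\sigma^2T<9\,\sigma^2T.
\end{align}
This adds at most $0.915\,\sigma^2T$.
The four contributions total less than $\frac43\sigma^2T$, which proves Eq.~\eqref{eqn:bound1}.

In the crust, Eq.~\eqref{eqn:ode} reads $\dd(r^2\delta)/\dd r=6\xi\geq0$.
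Since $\psi$ falls to zero at the surface, $\delta\leq0$ throughout the crust and $|\delta|\leq\delta_c\equiv|\delta(r_c)|$.
The density decreases outward, so
\begin{align}
\xi\leq\frac{\delta_c\,\bar q}{4\pi\rho r^2}\leq\delta_c\frac{R^3-r^3}{3r^2}.
\end{align}
Integrating from $r_c$ gives $r^2|\delta|\geq\delta_cR^2(3-2R/r_c)$.
The crust alone then contributes at least $\frac16M_cR^2\delta_c^2(3-2R/r_c)^2$ to $T$.
With Eq.~\eqref{eqn:norm}, this proves Eq.~\eqref{eqn:crust}.

\subsection{Thin shell}
In this limit $0<\bar q<\infty$.
Let $\eta=\dd\psi/\dd\bar q=-\delta$ and $\eta_2=\dd\psi_2/\dd\bar q$.
Equation~\eqref{eqn:ode} becomes
\begin{align}
R^2\,\dd\eta=-6\nu\psi\,\dd\bar q/\omega_g^2.
\end{align}
Thus $\eta$ is constant in the crust and nonincreasing below it, and it tends to zero because $T$ is finite.
It follows that $0\leq\eta\leq\sigma$, with $\eta=\sigma$ in the crust.
Hence $T\geq M_cR^2\sigma^2/6$, which is Eq.~\eqref{eqn:sigma}.

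The first two terms of Eq.~\eqref{eqn:C} combine to $\frac2{567}R^2\int\dd\bar q\,\eta^4$.
Integration by parts gives
\begin{align}
\mathcal S[\psi_2]&=R^2\int\dd\bar q\,\eta_2\left(\tfrac19\eta^2-\Theta\right),\nonumber\\
\Theta(\bar q)&=\frac1{24}\int_{\bar q}^\infty b_1\psi\,(-\dd\eta).
\end{align}
Equation~\eqref{eqn:gap} then gives $\mathcal D[\psi_2]\leq30R^2\int\dd\bar q\,(\eta^2/9-\Theta)^2$.
Because $0\leq b_1\psi\leq2\sigma$, we have $0\leq\Theta\leq\sigma\eta/12$, and so
\begin{multline}
\tfrac{64}{21}\left(\tfrac19\eta^2-\Theta\right)^2-\tfrac2{567}\eta^4\\
\leq\max\left(\tfrac{58}{1701}\eta^4,\tfrac4{189}\sigma^2\eta^2\right)\leq\tfrac{58}{1701}\sigma^2\eta^2.
\end{multline}
Adding the $b_2$ term, we obtain
\begin{align}
-\mathcal C\leq6\left(\tfrac{58}{1701}+\tfrac2{315}\right)\sigma^2T=\tfrac{688}{2835}\sigma^2T.
\end{align}
Equations~\eqref{eqn:keff} and \eqref{eqn:sigma} now give Eq.~\eqref{eqn:bound3}.

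For a narrow layer, $\eta$ falls from $\sigma$ to zero while $\psi=\sigma M_c$, and $T=M_cR^2\sigma^2/6$.
The function $\eta_2$ vanishes below the layer and is constant in the crust.
There $\Theta=j\sigma^2/24$, and $\mathcal D=M_cR^2\eta_2^2/30$.
Therefore
\begin{multline}
\frac{\mathcal C}{M_cR^2\sigma^4}=\frac2{567}-\frac{(8-3j)^2}{1701}\\
+\left(\frac4{18225}-\frac{8j}{14175}+\frac{j^2}{1575}\right)-\frac{j(j+1)}{945}.
\end{multline}
Multiplying by $-4050\,\mathcal N$ gives Eq.~\eqref{eqn:narrow}.

\section{Passage Through Resonance\label{app:passage}}
We expand the solution of Eq.~\eqref{eqn:env} as $B=B_0+\mu^2B_1+\cdots$, with $B(-\infty)=0$.
The linear solution is $B_0=\frac12B_\infty(1+\mathcal E)$, where $|B_\infty|^2=2\pi$ and $\mathcal E={\rm erf}(e^{i\pi/4}\tau/\sqrt2)$.
The correction obeys $\dd B_1/\dd\tau=-i|B_0|^2B_0$, and its secular part changes only the phase.
The squared amplitude of the final free oscillation is
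\begin{align}
|B|^2&=2\pi+2\mu^2\int\dd\tau\,|B_0|^2\,{\rm Im}[B_\infty^*B_0]\nonumber\\
&=2\pi+\pi^2\mu^2\int\dd\tau\,{\rm Im}[\mathcal E^2],
\end{align}
where we used the fact that $\mathcal E$ is odd.
Rotating the contour in $\int_{-\infty}^\infty\dd x\,(1-{\rm erf}^2x)=2\sqrt{2/\pi}$ gives $\int\dd\tau\,(1-\mathcal E^2)=4e^{-i\pi/4}/\sqrt\pi$.
Hence $|B|^2=2\pi(1+\sqrt{2\pi}\,\mu^2)$.
Equation~\eqref{eqn:energy} follows from $\Delta E=2E_0|\chi_g|^2$.

\end{document}
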